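\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[.]
\setlist{noitemsep,topsep=0.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
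\newcommand{\toto}{\rightrightarrows}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\InnAut}{InnAut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\loc}{\mathrm{loc}}

\title{Lie groups of Poisson diffeomorphisms\\ without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the exact coisotropic bisections of every Poisson groupoid over a compact manifold form a regular Lie group. In particular, so do the Hamiltonian diffeomorphisms of every compact Poisson manifold. For the group of all coisotropic bisections, we replace the linearizability assumed by Smilde with a linear condition on the Lie bialgebroid: it suffices that the first cohomology be finite-dimensional, or that the one-cocycles form a tame Fr\'echet space.
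\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

On a Poisson manifold $(M,\pi)$, each function $f$ has a Hamiltonian vector field $X_f=\pi^\sharp(df)$. The functions with $X_f=0$ are the \emph{Casimirs}, and they form a closed subspace $\Cas(M,\pi)$ of $C^\infty(M)$. Hamiltonian vector fields belong to the Lie algebra $\mathfrak X(M,\pi)$ of vector fields preserving $\pi$, and the quotient by them is the first Poisson cohomology $H^1_\pi(M)$.

The diffeomorphisms preserving $\pi$ form a group $\Diff(M,\pi)$. The time-one flows of $\pi^\sharp(\alpha_t)$, with $\alpha_t$ a smooth family of exact, respectively closed, one-forms, make up subgroups
\[
\Ham(M,\pi)\subset \Ham_\loc(M,\pi)\subset\Diff(M,\pi).
\]
This paper is about making these three groups into Lie groups when $M$ is compact.

\subsection*{Poisson diffeomorphisms and coisotropic bisections}
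The symplectic case is classical \cite{EM,KM}. Rybicki treated the leaf-preserving diffeomorphisms of Poisson structures of constant rank \cite{Ry1} and the Lagrangian bisections of symplectic groupoids \cite{Ry2}. M\u{a}rcu\c{t} \cite{Ma} showed that $\Diff(M,\pi)$ need not be locally path-connected in the $C^\infty$-topology, so in general it is not an embedded Lie subgroup of $\Diff(M)$. One can still ask for an \emph{initial} Lie subgroup: a Lie group structure for which a curve is smooth exactly when it is smooth in the ambient group.

The most general results known to us are Smilde's \cite{Sm1}. Let $(\cG,\Pi)\toto M$ be a Poisson groupoid with Lie bialgebroid $(\cA,\cA^*)$, and let $d_*$ be the differential of $\cA^*$. The bisections with coisotropic image form a subgroup $\Bis(\cG,\Pi)$ of the Lie group $\Bis(\cG)$. For the pair groupoid of $(M,\pi)$, this subgroup is $\Diff(M,\pi)$. The main theorem of \cite{Sm1} says that if $\Pi$ is \emph{linearizable} around $M$, then $\Bis(\cG,\Pi)$ is a regular embedded Lie subgroup with Lie algebra
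\[
\Gamma_c(\cA,d_*)=\{v\in\Gamma_c(\cA): d_*v=0\}.
\]
Linearizability is restrictive. For the pair groupoid it forces $\pi$ to have constant rank \cite{Sm2}, so singular Poisson structures are handled in \cite{Sm1} through auxiliary groupoids and normal form theorems for them. The group $\Ham_\loc(M,\pi)$ is shown there to be a Lie group when $\pi$ is non-degenerate on a dense set.

\subsection*{The Lie group of exact bisections}
Let $D:T^*M\to\cA$ be the bundle map with $D(df)=d_*f$. We write $\Bis_\ex(\cG,\Pi)$ and $\Bis_\loc(\cG,\Pi)$ for the groups of time-one flows of $D\alpha_t$, with $\alpha_t$ a smooth family of exact, respectively closed, one-forms. Our first result makes no assumption on the Poisson structure.

\begin{theorem}[Theorem \ref{thm:exact}]\label{thm:A}
For every Poisson groupoid over a compact manifold, $\Bis_\ex(\cG,\Pi)$ and $\Bis_\loc(\cG,\Pi)$ are regular Lie groups. Their smooth curves starting at the identity are exactly the isotopies generated by smooth families of exact, respectively closed, one-forms. If $d_*C^\infty(M)$ is closed in $\Gamma(\cA)$, they are initial in $\Bis(\cG)$.

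In particular, for every compact Poisson manifold, $\Ham(M,\pi)$ and $\Ham_\loc(M,\pi)$ are regular Lie groups, and the Lie algebra of $\Ham(M,\pi)$ is $C^\infty(M)/\Cas(M,\pi)$.
\end{theorem}

\subsection*{The Lie group of coisotropic bisections}
For the full group, the normal form can be replaced by a condition on the linear operator $d_*$. We write $H^1(\cA^*)=\Gamma(\cA,d_*)/d_*C^\infty(M)$.

\begin{theorem}[Theorem \ref{thm:full}]\label{thm:B}
Let $(\cG,\Pi)\toto M$ be a Poisson groupoid over a compact manifold. Assume one of the following:
\begin{itemize}
\item[(i)] $H^1(\cA^*)$ is finite-dimensional;
\item[(ii)] $\Gamma(\cA,d_*)$, graded by the $C^k$-norms, is a tame Fr\'echet space.
\end{itemize}
Then $\Bis(\cG,\Pi)$ is a regular initial Lie subgroup of $\Bis(\cG)$ with Lie algebra $\Gamma(\cA,d_*)$.
\end{theorem}

Condition (ii) asks only for smoothing operators on the space of cocycles (Definition \ref{def:tame}). It requires neither a complement to this space nor that $d_*$ have closed range.

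Theorem \ref{thm:B} does not formally contain the theorem of \cite{Sm1}. That theorem allows a non-compact base and gives an embedded subgroup, and we do not claim that linearizability implies (i) or (ii). We also leave open whether the full group $\Bis(\cG,\Pi)$ is always an initial Lie subgroup.

\subsection*{The method}
Both results rest on an integration theorem for central quotients of tame Lie algebras of sections (Theorem \ref{thm:int}). The exponential map is compatible with the centre, but it is not a chart, because its derivative is in general not invertible at high frequencies. We multiply it by an infinite product of exponentials, with one factor for each frequency band. The factors are unchanged by adding a central element, and they turn the derivative into a small smoothing perturbation of an invertible operator. The Nash--Moser theorem \cite{Ha}, applied on a space of paths in the Lie algebra, then shows that the product is a chart.

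Products of exponentials have been used as coordinates in infinite dimensions by Robart \cite{Ro}. The frequency splitting is modelled on Bony's paraproducts \cite{Bo}, and Lemma \ref{lem:T} uses Tikhonov regularization. Subalgebras have been integrated under other hypotheses by Omori \cite{Om} and Leslie \cite{Le}. The finite-dimensional extension step in case (i) has a counterpart for transversely holomorphic foliations in \cite{MNR}.

\subsection*{Applications}
All manifolds in the following examples are compact. The proofs are in Section \ref{sec:appl}.

\begin{example}[Poisson diffeomorphisms]
The group $\Diff(M,\pi)$ is a regular initial Lie subgroup of $\Diff(M)$ whenever $H^1_\pi(M)$ is finite-dimensional, and whenever the Poisson vector fields span $TM$. This covers the unit spheres in duals of compact semisimple Lie algebras, all symplectic fibre bundles, and Poisson structures that degenerate along hypersurfaces with non-normal crossings. The log-symplectic, elliptic, scattering-symplectic and cosymplectic manifolds of \cite{Sm1} all satisfy (i) or (ii) for the pair groupoid itself.
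\end{example}

\begin{example}[Hamiltonian isotopies]
If the Hamiltonian vector fields form a closed subspace, then every smooth isotopy consisting of Hamiltonian diffeomorphisms is generated by a smooth time-dependent function. For symplectic manifolds this is due to Banyaga \cite{Ba}. For Poisson manifolds the question is raised in \cite[\S1.3]{Sm1}.
\end{example}

\begin{example}[Inner automorphisms]
The inner automorphisms of every Lie algebroid form a regular Lie group. In \cite{Sm1} this is proved for almost injective Lie algebroids.
\end{example}

\section{Tame Lie algebras of sections}

From now on $M$ is compact without boundary, $I=[0,1]$, and $\nm{\cdot}_k$ is the $C^k$-norm on sections of a vector bundle over $M$. For a closed space of sections $V$, we put $PV=C^0(I,V)$, with norms $\nm w_k=\sup_t\nm{w(t)}_k$. We write $\theta_n=e^n$.

Constants $C$ may depend on the orders of the norms involved, but not on $n$ or on the sections being estimated. We use the interpolation inequalities for $C^k$-norms freely. For the bracket of a Lie algebroid they give
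\begin{equation}\label{eq:bracket}
\nm{[x,v]}_k\le C\big(\nm x_{k+1}\nm v_0+\nm x_0\nm v_{k+1}\big).
\end{equation}
All our Lie groups are modelled on Fr\'echet spaces. There, smoothness in the sense of \cite{Ha} agrees with that of \cite{KM}: a map is smooth if and only if it preserves smooth curves.

\subsection{Tame spaces}
A continuous map $F$ is \emph{tame} if each point has a neighbourhood on which $\nm{F(x)}_k\le C(1+\nm x_{k+r})$ for some $r$ and all $k$. It is \emph{smooth tame} if it is smooth and it and all its derivatives are tame.

\begin{definition}\label{def:tame}
A closed space of sections $V$ is \emph{tame} if there are an integer $a\ge 2$ and linear maps $\Delta_n:V\to V$, $n\geq 0$, such that $\sum_n\Delta_nx=x$ and
\begin{equation}\label{eq:Delta}
\nm{\Delta_nx}_k\le C\theta_n^{k-j+a}\nm x_j\qquad(k\ge0,\ j\ge a).
\end{equation}
\end{definition}

For real $\tau\ge0$ put $S_\tau=\sum_{n\le\tau}\Delta_n$. Summing \eqref{eq:Delta} gives
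\begin{equation}\label{eq:S}
\begin{aligned}
\nm{S_\tau x}_k&\le Ce^{\tau(k-j+a)}\nm x_j &&(k\ge j\ge a),\\
\nm{x-S_\tau x}_k&\le Ce^{\tau(k-j+a)}\nm x_j &&(j>k+a).
\end{aligned}
\end{equation}

\begin{example}\label{ex:hodge}
The space of all sections of a vector bundle is tame. Take for $\Delta_n$ the spectral projection of a Laplacian onto the eigenvalues $\lambda$ with $\theta_n\le\sqrt{1+\lambda}<\theta_{n+1}$. Since the Hodge Laplacian commutes with $d$, the spaces $\Omega^1_\ex(M)$ and $\Omega^1_\cl(M)$ of exact and closed one-forms are tame as well.
\end{example}

Hamilton calls a graded Fr\'echet space tame if it is a tame direct summand of a space $\Sigma(\mathbb B)$. Here $\mathbb B$ is a Banach space, and $\Sigma(\mathbb B)$ consists of the sequences $(b_n)$ in $\mathbb B$ for which all norms $\sum_n\theta_n^k|b_n|$ are finite.

\begin{lemma}\label{lem:hamtame}
Definition \ref{def:tame} agrees with Hamilton's. If $V$ is tame, so is $PV$.
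\end{lemma}
\begin{proof}
On a tame summand of $\Sigma(\mathbb B)$, the coordinate projections induce maps $\Delta_n$ as required. Conversely, let $C_{jk}$ be the constants in \eqref{eq:Delta}, and choose $A_k\ge1$ with $C_{jk}\le A_jA_k$. Let $\mathbb B_n\subset V$ be the Banach space with norm $|y|_n=\sup_kA_k^{-1}\theta_n^{-k}\nm y_k$, and let $\mathbb B$ be the $\ell^1$-sum of the $\mathbb B_n$. Since $|\Delta_nx|_n\le A_j\theta_n^{a-j}\nm x_j$, the map $x\mapsto(\Delta_nx)_n$ is tame from $V$ to $\Sigma(\mathbb B)$. It has the tame left inverse $(b_n)\mapsto\sum_n\pr_{\mathbb B_n}b_n$. The same argument works for $PV$, with $\Delta_n$ applied pointwise.
\end{proof}

\begin{theorem}[\cite{Ha}, II.3.1.1 and III.1.1.1]\label{thm:NM}
\leavevmode
\begin{itemize}
\item[(i)] If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then the family of inverses is smooth tame.
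\item[(ii)] Let $F$ be a smooth tame map from an open subset of a tame space to a tame space. If its derivative is everywhere invertible, with smooth tame family of inverses, then $F$ has smooth tame local inverses.
\end{itemize}
\end{theorem}

\subsection{Flows of sections}
Let $\cB\Rightarrow M$ be a Lie algebroid, not necessarily integrable.

\begin{lemma}\label{lem:flow}
For $w\in P\Gamma(\cB)$, the equation $\dot\xi=[w,\xi]$, $\xi(s)=v$, has a unique solution $\xi(t)=\Ad^w_{t,s}v$. For $\nm w_1$ bounded,
\begin{equation}\label{eq:flow}
\nm{\Ad^w_{t,s}v}_k\le C\big(\nm v_k+\nm w_{k+1}\nm v_0\big).
\end{equation}
The solution $\xi\in P\Gamma(\cB)$ of $\dot\xi=[w,\xi]+\eta$, $\xi(s)=v$, is a smooth tame function of $w,\eta\in P\Gamma(\cB)$ and $v\in\Gamma(\cB)$.
\end{lemma}
\begin{proof}
In terms of a connection, $\ad_w$ is the derivative along the anchor of $w$ plus an endomorphism with $C^k$-norm at most $C\nm w_{k+1}$. So this is a linear transport equation, and it is solved uniquely along characteristics. Differentiating it up to $k$ times and interpolating gives
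\[
\nm{\xi(t)}_k\le C\nm v_k+C\Big|\int_s^t\big(\nm w_1\nm{\xi(\tau)}_k+\nm w_{k+1}\nm{\xi(\tau)}_0\big)d\tau\Big|.
\]
Gronwall's inequality, used first for $k=0$, yields \eqref{eq:flow}.

The inhomogeneous equation has the solution $\Ad^w_{t,s}v+\int_s^t\Ad^w_{t,\tau}\eta(\tau)\,d\tau$, which satisfies a tame estimate. If $w$ is replaced by $w+h$, the change in $\xi$ solves the equation for $w+h$ with source $[h,\xi]$ and zero initial value. Hence $\xi$ is continuous in the data, and its derivative in the direction $h$ is the solution for $w$ with source $[h,\xi]$. Smooth tameness follows by induction.
\end{proof}

For a constant path $y$ we write $e^{\tau\ad y}=\Ad^y_{\tau,0}$ and $E(y)=\int_0^1e^{\tau\ad y}d\tau$. We will use Duhamel's formula
\begin{equation}\label{eq:duhamel}
e^{\tau\ad x}-e^{\tau\ad y}=\int_0^\tau e^{(\tau-s)\ad x}\ad_{x-y}e^{s\ad y}\,ds.
\end{equation}

\begin{definition}
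A closed subalgebra $\fk\subset\Gamma(\cB)$ is \emph{flow-invariant} if $\Ad^w_{t,s}\fk\subset\fk$ for all $w\in C^\infty(I,\fk)$. By density, the same then holds for all $w\in P\fk$.
\end{definition}

\begin{lemma}\label{lem:MC}
Let $\fk$ be flow-invariant. The $\fk$-valued one-form $\kappa_w(\eta)=\int_0^1\Ad^w_{1,s}\eta(s)\,ds$ on $P\fk$ satisfies $d\kappa(\eta,\eta')=[\kappa\eta,\kappa\eta']$.
\end{lemma}
\begin{proof}
The forms $\kappa^t_w(\eta)=\int_0^t\Ad^w_{t,s}\eta(s)\,ds$ satisfy $\partial_t\kappa^t\eta=\eta(t)+[w(t),\kappa^t\eta]$. By the Jacobi identity, $\Omega^t=d\kappa^t(\eta,\eta')-[\kappa^t\eta,\kappa^t\eta']$ satisfies $\partial_t\Omega^t=[w(t),\Omega^t]$. Since $\Omega^0=0$, also $\Omega^1=0$.
\end{proof}

\subsection{Subgroups of the group of bisections}
Let $\cG\toto M$ be a Lie groupoid with Lie algebroid $\cA$. The group $\Bis(\cG)$ is a regular Lie group \cite{Ry3,SW}. After changing the signs of the bracket and the anchor $\rho$ if necessary, its Lie algebra is $\Gamma(\cA)$. We write $\delta g=\dot gg^{-1}$ for the logarithmic derivative. Regularity means that each smooth curve $X$ in $\Gamma(\cA)$ is $\delta g$ for a unique curve $g=\Evol X$ with $g(0)=e$, and that $\evol X=g(1)$ depends smoothly on $X$.

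Choose a tubular neighbourhood of $M$ in $\cG$ that maps the fibres of $\cA$ into the source fibres. It gives a chart $\psi$ of $\Bis(\cG)$ at $e$, with values in $\Gamma(\cA)$ and $T_e\psi=1$.

\begin{lemma}\label{lem:quad}
For each $k$, and all $X\in C^\infty(I,\Gamma(\cA))$ with $\nm X_{k+1}$ small enough,
\[
\Big\lVert\psi(\evol X)-\int_0^1X\,dt\Big\rVert_k\le C\nm X_{k+1}\nm X_k .
\]
\end{lemma}
\begin{proof}
The sections $\sigma(t)=\psi(\Evol X(t))$ satisfy $\dot\sigma=\widetilde X_t\circ\sigma$, where $\widetilde X_t$ is the right-invariant vector field of $X(t)$, written in the tubular neighbourhood. This vector field is vertical, equals $X(t)$ on the zero section, and has $C^{k+1}$-norm at most $C\nm X_{k+1}$ on a fixed disc bundle. So $\nm{\dot\sigma(t)-X(t)}_k\le C\nm X_{k+1}\nm{\sigma(t)}_k$ as long as $\nm{\sigma(t)}_k$ is small. Gronwall's inequality gives $\nm{\sigma(t)}_k\le C\nm X_k$, so smallness persists on all of $I$. Now integrate.
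\end{proof}

Let $\fk\subset\Gamma(\cB)$ be flow-invariant, and let $D:\fk\to\Gamma(\cA)$ be a continuous Lie algebra homomorphism. We set
\[
\fz=\ker D,\qquad \ev(w)=\evol(Dw),\qquad H=\ev\big(C^\infty(I,\fk)\big).
\]
If $g=\Evol(Dw)$, then $D\Ad^w_{t,s}=\Ad_{g(t)g(s)^{-1}}D$, by the uniqueness in Lemma \ref{lem:flow} for $\cA$. The formula for the derivative of $\evol$ \cite[38.10]{KM} therefore reads
\begin{equation}\label{eq:dev}
\delta\ev=D\circ\kappa .
\end{equation}
The operations
\[
(w*w')(t)=w(t)+\Ad^w_{t,0}w'(t),\qquad \overline w(t)=-\Ad^w_{0,t}w(t)
\]
on $C^\infty(I,\fk)$ are smooth, since flows depend smoothly on parameters. They satisfy $\ev(w*w')=\ev(w)\ev(w')$ and $\ev(\overline w)=\ev(w)^{-1}$. In particular, $H$ is a group.

\begin{lemma}\label{lem:criterion}
Let $U\subset\fk$ and $\cO\subset C^\infty(I,\fk)$ be open neighbourhoods of $0$. Let $\Theta:U\to C^\infty(I,\fk)$ and $\ell:\cO\to U$ be smooth maps sending $0$ to $0$, and put $\Phi=\ev\circ\,\Theta$. Suppose that
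\begin{itemize}
\item[(a)] $T_0\Phi=D$;
\item[(b)] $\Phi\circ\ell=\ev$ on $\cO$;
\item[(c)] for $x,x'$ near $0$, $\Phi(x)=\Phi(x')$ if and only if $x-x'\in\fz$.
\end{itemize}
Then $H$ is a regular Lie group with Lie algebra $\fk/\fz$, and $\Phi$ induces a chart at $e$. A curve $g$ with $g(0)=e$ is smooth in $H$ if and only if $g=\Evol(Dw)$ for a smooth curve $w$ in $\fk$.
\end{lemma}
\begin{proof}
Smooth curves lift along surjections of Fr\'echet spaces. Indeed, $C^\infty(I,F)=C^\infty(I)\widehat\otimes_\pi F$, and this tensor product preserves surjections \cite[Part III]{Tr}. So a smooth map that descends to an open subset of a Fr\'echet quotient is smooth there.

By (c), $\Phi$ induces an injection $\bar\Phi$ of a neighbourhood of $0$ in $\fk/\fz$ into $H$. In this parametrization, multiplication and inversion near $e$ are induced by $\ell(\Theta(x)*\Theta(x'))$ and $\ell(\overline{\Theta(x)})$, so they are smooth. Moreover,
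\begin{equation}\label{eq:subdiv}
\ev(w)=\ev(w_{N-1})\cdots\ev(w_0),\qquad w_i(t)=\tfrac1Nw\big(\tfrac{i+t}N\big),
\end{equation}
and all $w_i$ lie in any given neighbourhood of $0$ once $N$ is large. By (b), the image under $\bar\Phi$ of any neighbourhood of $0$ therefore generates $H$. A group generated by a symmetric neighbourhood of $e$ in such a local Lie group has a unique Lie group structure that agrees with the given one near $e$ \cite[Theorem II.2.1]{Ne}. The inclusion $H\to\Bis(\cG)$ is smooth. By (a), its derivative is the injection $\fk/\fz\to\Gamma(\cA)$, which identifies the Lie algebra.

The map $\ev$ is smooth into $H$ near $0$ by (b), and everywhere by \eqref{eq:subdiv}. It descends to a smooth map on the quotient $C^\infty(I,\fk/\fz)$. For a smooth curve $w$ in $\fk$, the curve $\Evol(Dw)(t)=\ev(s\mapsto tw(ts))$ is thus smooth in $H$, with logarithmic derivative $w+\fz$. This proves regularity. The last statement follows by lifting $\delta g$ to $\fk$.
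\end{proof}

\section{Integration of tame Lie algebras}

We keep the notation $\cG,\cA,\cB,\fz,H$. This section proves the following theorem.

\begin{theorem}\label{thm:int}
Let $\fk\subset\Gamma(\cB)$ be a tame flow-invariant subalgebra. Let $D:\fk\to\Gamma(\cA)$ be a Lie algebra homomorphism such that, for some $a$ and all $k\geq0$, $x\in\fk$, $v\in\Gamma(\cB)$,
\begin{equation}\label{eq:hyp}
\nm{Dx}_k\le C\nm x_{k+a},\qquad \nm{[x,v]}_0\le C\nm{Dx}_a\nm v_1 .
\end{equation}
Then $H$ is a regular Lie group with Lie algebra $\fk/\fz$. Its smooth curves starting at $e$ are the curves $\Evol(Dw)$ with $w$ smooth in $\fk$. If $D\fk$ is closed, then $H$ is initial in $\Bis(\cG)$.
\end{theorem}

We use the same $a$ in \eqref{eq:Delta} and \eqref{eq:hyp}. The letter $r$ denotes an integer that is independent of $k$ and $n$ and may grow from line to line. The set $U$ is a ball around $0$ for one of the norms of $\fk$, which we shrink finitely many times.

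By \eqref{eq:hyp}, $\fz$ is central. Also, the coefficients of the first-order operator $\ad_x$ have $C^0$-norm at most $C\nm{Dx}_a$. Their $C^k$-norm is at most $C\nm x_{k+1}$, so
\begin{equation}\label{eq:bracket2}
\nm{[x,v]}_k\le C\big(\nm{Dx}_a\nm v_{k+1}+\nm x_{k+1}\nm v_1\big).
\end{equation}

\subsection{Approximation modulo the centre}
The operators $S_\tau$ need not preserve $\fz$. We first construct low-frequency approximations of $x$ that depend only on $Dx$.

\begin{lemma}\label{lem:T}
There are an integer $p$ and linear maps $T_n:\fk\to\fk$ such that
\begin{gather*}
\nm{T_nx}_k\le C\theta_n^{k/4+p}\nm{Dx}_0,\qquad \nm{T_nx}_2\le C\nm x_p,\\
\nm{D(x-T_nx)}_a\le C\theta_n^{-2a-4}\nm x_p .
\end{gather*}
\end{lemma}
\begin{proof}
Put $b=2a+4$, $l=3a+4b+2\dim M$ and $\lambda=\theta_n^{-2b}$. Let $|\cdot|_m$ denote the $L^2$-Sobolev norms, and fix $m$ with $\nm\cdot_l\le C|\cdot|_m$. Let $\bar\fk$ be the Hilbert completion of $\fk$ for $|\cdot|_m$. By continuity, $D$ extends to a map from $\bar\fk$ to sections of class $C^{l-a}$, and $S_\tau$ extends to a map $\bar\fk\to\fk$.

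Let $y\in\bar\fk$ minimize $|Dx-Dy|_0^2+\lambda^2|y|_m^2$. It is unique and linear in $x$. Comparison with the competitors $0$ and $x$ gives
\[
|y|_m\le\lambda^{-1}|Dx|_0,\qquad |y|_m\le|x|_m,\qquad |D(x-y)|_0\le\lambda|x|_m .
\]
Define $T_nx=S_{n/4}y$. For $p$ large, the first two inequalities and \eqref{eq:S} give the first two claims. The third follows from
\begin{gather*}
\nm{D(x-y)}_a\le C|D(x-y)|_0^{1/2}\nm{D(x-y)}_{l-a}^{1/2}\le C\lambda^{1/2}|x|_m,\\
\nm{D(y-T_nx)}_a\le C\nm{y-S_{n/4}y}_{2a}\le C\theta_n^{(3a-l)/4}|x|_m,
\end{gather*}
where the first line uses Sobolev embedding and interpolation.
\end{proof}

We choose $U$ so that $\nm x_p$, $\nm x_2$, $\nm{Dx}_0$ and all $\nm{T_nx}_2$ are at most $1$ on $U$.

Call a sequence of linear maps $F_n:\fk\to\fk$ \emph{slow} if, for some $q$ and all $k$,
\[
\nm{F_nv}_k\le C\theta_n^q\big(\nm v_{k+q}+\theta_n^{k/4}\nm v_q\big).
\]
Substituting one such estimate into another shows that a termwise composition of slow sequences is slow.

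\begin{lemma}\label{lem:slow}
If $(F_n)$ is slow, then
\[
\nm{\Delta_nF_nS_{n/2}v}_k\le C\theta_n^{-1}\nm v_a,\qquad \nm{\Delta_nF_nv}_k\le C\theta_n^{-1}\nm v_{k+r}.
\]
Here $r$ and $C$ depend on $(F_n)$ only through $q$ and the constants in the definition.
\end{lemma}
\begin{proof}
Write $v'=S_{n/2}v$ and $v''=v-v'$. By \eqref{eq:S}, $\nm{F_nv'}_j\le C\theta_n^{j/2+2q+a}\nm v_a$. So $\nm{\Delta_nF_nv'}_k\le C\theta_n^{k-j/2+2q+2a}\nm v_a$, and taking $j$ large gives the first estimate.

By \eqref{eq:S} again, both $\nm{v''}_{j+q}$ and $\theta_n^{j/4}\nm{v''}_q$ are at most $C\nm v_{j+q+a+1}$. So $\nm{F_nv''}_j\le C\theta_n^q\nm v_{j+q+a+1}$. Apply \eqref{eq:Delta} with $j=k+q+a+1$ and add the first estimate.
\end{proof}

For $x\in U$, we approximate $E(x)$ by the operator
\[
Q_x=\sum_n\Delta_nE(T_nx).
\]

\begin{lemma}\label{lem:Q}
The map $(x,v)\mapsto Q_xv$ is smooth tame on $U\times\fk$. For each $m\ge0$ there is an $r$ such that its $x$-derivatives satisfy
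\begin{equation}\label{eq:Q}
\nm{(\partial_{u_1}\cdots\partial_{u_m}Q)_xv}_k\le C\nm v_{k+r}\nm{Du_1}_0\cdots\nm{Du_m}_0 .
\end{equation}
Moreover $Q_0=1$, and for $z\in\fz$ we have $Q_{x+z}=Q_x$ and $Q_xz=z$.
\end{lemma}
\begin{proof}
By \eqref{eq:flow} and Lemma \ref{lem:T}, the sequence $e^{\tau\ad T_nx}$ is slow, uniformly in $x\in U$ and $\tau\in I$. By \eqref{eq:bracket}, the sequence $\ad_{T_nu}$ is slow, uniformly for $\nm{Du}_0\le1$. By \eqref{eq:duhamel}, the $m$-th derivative of $x\mapsto E(T_nx)$ is a finite sum of integrals, over simplices, of products of $m+1$ operators of the first kind and the $m$ operators $\ad_{T_nu_i}$. So Lemma \ref{lem:slow} bounds the $n$-th term of the differentiated series by $\theta_n^{-1}$ times the right side of \eqref{eq:Q}. All differentiated series thus converge locally uniformly, which proves smoothness and \eqref{eq:Q}.

The last statements follow from $E(0)=1$, $T_nz=0$ and $E(y)z=z$.
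\end{proof}

The error of this approximation gains a derivative.

\begin{lemma}\label{lem:gain}
There is an $r$ such that, for $x\in U$ and $k\ge r$,
\[
\nm{(E(x)-Q_x)v}_{k+1}\le C\big(\nm v_k+\nm x_{k+r}\nm v_r\big).
\]
\end{lemma}
\begin{proof}
Fix $n$, and write $y=T_nx$, $R=E(x)-E(y)$, $v'=S_{n/2}v$ and $v''=v-v'$. The $n$-th term of the series for $(E(x)-Q_x)v$ is
\[
\Delta_nRv=\Delta_nE(x)v'-\Delta_nE(y)v'+\Delta_nRv''.
\]
We bound each of the three terms by $\theta_n^{-1}$ times the right side of the claim. For the second term, this is the first estimate of Lemma \ref{lem:slow}.

For the first term, put $j=k+3a+4$. By \eqref{eq:S}, $\nm{v'}_j\le C\theta_n^{2a+2}\nm v_k$ and $\nm{v'}_0\le C\nm v_{a+1}$. Then \eqref{eq:Delta} and \eqref{eq:flow} give
\[
\nm{\Delta_nE(x)v'}_{k+1}\le C\theta_n^{-2a-3}\big(\theta_n^{2a+2}\nm v_k+\nm x_{j+1}\nm v_{a+1}\big).
\]

For the third term, put $j=k-a-2$, with $k$ so large that $j\ge a$. Applying \eqref{eq:flow} and \eqref{eq:bracket2} to the three factors in \eqref{eq:duhamel} gives
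\[
\nm{Rv''}_j\le C\nm{D(x-y)}_a\nm{v''}_{j+1}+C\big(\nm x_{j+2}+\nm y_{j+2}\big)\nm{v''}_1 .
\]
We have $\nm{v''}_{j+1}\le C\nm v_k$ by \eqref{eq:S}. So \eqref{eq:Delta} and Lemma \ref{lem:T} give
\[
\nm{\Delta_nRv''}_{k+1}\le C\theta_n^{-1}\nm v_k+C\theta_n^{2a+3}\nm x_k\nm{v''}_1+C\theta_n^{2a+3+k/4+p}\nm{v''}_1 .
\]
Now use $\nm{v''}_1\le C\theta_n^{(1+a-i)/2}\nm v_i$, with $i=5a+9$ in the middle summand and $i=k$ in the last. The exponent of $\theta_n$ becomes $-1$ in the middle summand. In the last it is a constant minus $k/4$, hence at most $-1$ for large $k$.
\end{proof}

\subsection{The chart}
Choose smooth functions $\beta,\beta_0\ge0$ with integral $1$, supported in $(0,\frac12)$ and $(\frac34,1)$ respectively. Put $\beta_n(s)=\theta_n\beta_0(\frac12+\theta_n(s-\frac12))$. The supports of the $\beta_n$ are disjoint and move down to $\frac12$ as $n$ grows. By \eqref{eq:Delta}, the formula
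\[
Wu=\sum_n\beta_n\Delta_nu
\]
defines a continuous linear map $\fk\to C^\infty(I,\fk)$, with $\nm{Wu}_k\le C\nm u_{k+a+2}$. For $x\in U$ we define
\[
c(x)=x-Q_xx,\qquad \Theta(x)=\beta x+Wc(x),\qquad\Phi=\ev\circ\,\Theta .
\]
Thus $\Phi(x)$ is the product
\[
\big(\exp(D\Delta_0c(x))\exp(D\Delta_1c(x))\cdots\big)\exp(Dx).
\]
The map $\Theta$ is smooth into $C^\infty(I,\fk)$ and smooth tame into $P\fk$. Since $c(x)=(Q_0-Q_x)x$, Lemma \ref{lem:Q} gives
\begin{equation}\label{eq:c}
\nm{c(x)}_k\le C\nm x_{k+r}\nm{Dx}_0,\qquad \Theta(x+z)=\Theta(x)+\beta z\quad(z\in\fz).
\end{equation}

Let $L=\Theta^*\kappa$. This is a smooth tame family of linear maps $L_x:\fk\to\fk$. By \eqref{eq:dev}, Lemma \ref{lem:MC} and \eqref{eq:c},
\begin{equation}\label{eq:L}
\delta\Phi=D\circ L,\qquad (\partial_uL)v-(\partial_vL)u=[Lu,Lv],\qquad L_xz=z\quad(z\in\fz).
\end{equation}

\begin{proposition}\label{prop:inv}
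We have $L_0=1$. After shrinking $U$, each $L_x$ is invertible, and the family of inverses is smooth tame.
\end{proposition}
\begin{proof}
Write $w=\Theta(x)$ and $u=dc_x(v)=v-Q_xv-(\partial_vQ)_xx$. Splitting the integral that defines $\kappa$ at $s=\frac12$, we get
\[
\Ad^w_{1/2,1}L_xv=E(x)v+\int_{1/2}^1\Ad^w_{1/2,s}(Wu)(s)\,ds .
\]
Put $\sigma_su=\int_s^1Wu$, so that $\sigma_{1/2}u=u$ and $\sigma_1u=0$. Since $\partial_s\Ad^w_{1/2,s}=-\Ad^w_{1/2,s}\ad_{w(s)}$, integration by parts turns the last integral into $u+N_xu$, where
\[
N_xu=-\sum_n\int\beta_n(s)\Ad^w_{1/2,s}[\Delta_nc(x),\sigma_su]\,ds .
\]
On the support of $\beta_n$ we have $\sigma_su=\sum_{m<n}\Delta_mu+\tau\Delta_nu$ with $\tau\in I$. So $\nm{\sigma_su}_k\le C\theta_n^{k+a}\nm u_a$ there. By \eqref{eq:bracket} and \eqref{eq:Delta},
\[
\nm{[\Delta_nc(x),\sigma_su]}_k\le C\theta_n^{-1}\nm{c(x)}_{k+2a+2}\nm u_a .
\]
Also $\nm u_a\le C\nm v_r$ by \eqref{eq:Q}, after shrinking $U$. With \eqref{eq:flow} and \eqref{eq:c}, this gives $\nm{N_xu}_k\le C\nm x_{k+r}\nm v_r$.

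We have shown that $L_x=\Ad^w_{1,1/2}(1+K_x)$, where $K$ is the smooth tame family
\[
K_xv=(E(x)-Q_x)v-(\partial_vQ)_xx+N_xu .
\]
Clearly $K_0=0$, so $L_0=1$. Since $(x,h,v)\mapsto(\partial_hK)_xv$ is continuous at the origin and bilinear in $(h,v)$, we have $\nm{K_xv}_0\le C\nm x_r\nm v_r$ for $x$ near $0$. By Lemma \ref{lem:gain}, \eqref{eq:Q} and the bound on $N_xu$,
\begin{equation}\label{eq:K}
\nm{K_xv}_{k+1}\le C\big(\nm v_k+\nm x_{k+r}\nm v_r\big)\qquad(k\ge r).
\end{equation}
Fix one $r$ for which both estimates hold. For $\nm x_{2r}\le1$, interpolation between the orders $0$ and $r+1$ gives $\nm{K_xv}_r\le C\nm x_r^{1/(r+1)}\nm v_r$. Shrink $U$ so that $\nm{K_xv}_r\le\frac12\nm v_r$.

The sums $\Sigma_k=\sum_{i\ge0}\nm{K_x^iv}_k$ satisfy $\Sigma_r\le2\nm v_r$ and, by \eqref{eq:K},
\[
\Sigma_{k+1}\le\nm v_{k+1}+C\big(\Sigma_k+\nm x_{k+r}\nm v_r\big).
\]
So the Neumann series converges in $\fk$, and $\nm{(1+K_x)^{-1}v}_k\le C(\nm v_k+\nm x_{k+r}\nm v_r)$ for $k\geq r$. This estimate and the identity
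\[
(1+K_x)^{-1}-(1+K_{x'})^{-1}=(1+K_x)^{-1}(K_{x'}-K_x)(1+K_{x'})^{-1}
\]
show that the inverse is jointly continuous. Theorem \ref{thm:NM}(i) and Lemma \ref{lem:flow} finish the proof.
\end{proof}

\subsection{Lifting paths}
We write $x\equiv x'$ for $x-x'\in\fz$.

\begin{proposition}\label{prop:lift}
There are a convex open neighbourhood $\cO$ of $0$ in $P\fk$ and a smooth map $\ell:\cO\to U$, with $\ell(0)=0$, that have the following properties.
\begin{itemize}
\item[(i)] $\Phi(\ell(w))=\ev(w)$ for all smooth $w\in\cO$.
\item[(ii)] If $w,w'\in\cO$ and $Dw=Dw'$, then $\ell(w)\equiv\ell(w')$.
\item[(iii)] Let $f,f'$ be smooth maps from a neighbourhood of $0$ in a Fr\'echet space to $U$, with $f(0)=f'(0)=0$ and $\Phi\circ f=\Phi\circ f'$. Then $f\equiv f'$ near $0$.
\end{itemize}
\end{proposition}
\begin{proof}
Identify $P\fk$ with the space of $C^1$-paths $x$ with $x(0)=0$, through $x\mapsto\dot x$. On the open set of paths contained in $U$, define
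\[
\cP(\dot x)=L_x\dot x\in P\fk .
\]
As $I$ is compact, pointwise application of a smooth tame map is smooth tame on $P\fk$. So $\cP$ is smooth tame.

Let $v$ be a $C^1$-path with $v(0)=0$, and put $w=\cP(\dot x)$ and $\xi=L_xv$. By \eqref{eq:L},
\[
d\cP_{\dot x}(\dot v)=(\partial_vL)_x\dot x+L_x\dot v=\dot\xi-[w,\xi].
\]
So the equation $d\cP_{\dot x}(\dot v)=\eta$ has the unique solution given by
\begin{equation}\label{eq:solve}
\xi(t)=\int_0^t\Ad^w_{t,s}\eta(s)\,ds,\qquad v=L_x^{-1}\xi,\qquad \dot v=L_x^{-1}\big(\eta-(\partial_vL)_x\dot x\big).
\end{equation}
It is smooth tame in $(\dot x,\eta)$, by Lemma \ref{lem:flow} and Proposition \ref{prop:inv}. By Lemma \ref{lem:hamtame} and Theorem \ref{thm:NM}(ii), $\cP$ is a diffeomorphism from a neighbourhood of $0$ onto a convex open neighbourhood $\cO$ of $0$. We define $\ell(w)=x(1)$, where $\dot x=\cP^{-1}(w)$.

The curve $\Phi(x(t))$ starts at $e$ and has logarithmic derivative $Dw$. This proves (i).

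By \eqref{eq:solve}, $d\ell_w(\eta)=L_{\ell(w)}^{-1}\kappa_w(\eta)$. If $\eta$ has values in $\fz$, this equals $\int_0^1\eta\in\fz$. Integrating along the segment from $w$ to $w'$ proves (ii).

For (iii), take $\zeta$ near $0$, and put $x(t)=f(t\zeta)$ and $x'(t)=f'(t\zeta)$. Their derivatives lie in the neighbourhood on which we inverted $\cP$. So $f(\zeta)=\ell(\cP\dot x)$ and $f'(\zeta)=\ell(\cP\dot x')$. Both $D\cP\dot x$ and $D\cP\dot x'$ are the logarithmic derivative of the same curve, so (ii) applies.
\end{proof}

\subsection{Injectivity and the Lie group structure}

\begin{proposition}\label{prop:inj}
For each $k$, there is a neighbourhood of $0$ in $\fk$ on which
\begin{equation}\label{eq:close}
\nm{\psi(\Phi(x))-Dx}_k\le C\nm x_{k+r}\nm{Dx}_k .
\end{equation}
For $x,x'$ near $0$, we have $\Phi(x)=\Phi(x')$ if and only if $x\equiv x'$.
\end{proposition}
\begin{proof}
Put $X=D\Theta(x)$. By \eqref{eq:c}, $\nm{X-\beta Dx}_k\le C\nm x_{k+r}\nm{Dx}_0$. So $\nm X_k\le C\nm{Dx}_k$ and $\nm X_{k+1}\le C\nm x_{k+r}$ near $0$. Now \eqref{eq:close} follows from Lemma \ref{lem:quad}. Taking $k=0$, we see that if $z$ is near $0$ and $\Phi(z)=e$, then $z\in\fz$.

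If $x\equiv x'$, then $\Phi(x)=\Phi(x')$ by \eqref{eq:c}. For the converse, consider the smooth maps
\[
\nu(x,x')=\ell\big(\Theta(x)*\overline{\Theta(x')}\big),\qquad \mu(z,x')=\ell\big(\Theta(z)*\Theta(x')\big),
\]
defined near $(0,0)$. By Proposition \ref{prop:lift}(i), $\Phi$ sends $\mu(\nu(x,x'),x')$ to $\Phi(x)$ and $\mu(0,x')$ to $\Phi(x')$. By (iii), near $(0,0)$ we have
\[
\mu(\nu(x,x'),x')\equiv x,\qquad \mu(0,x')\equiv x'.
\]
Suppose that $\Phi(x)=\Phi(x')$. Then $z=\nu(x,x')$ satisfies $\Phi(z)=e$, so $z\in\fz$. Hence $\Theta(z)*\Theta(x')=\beta z+\Theta(x')$, and (ii) gives $x\equiv\mu(z,x')\equiv\mu(0,x')\equiv x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Propositions \ref{prop:inv}, \ref{prop:lift} and \ref{prop:inj} give (a), (b) and (c) of Lemma \ref{lem:criterion}. It remains to prove that $H$ is initial when $D\fk$ is closed.

Let $g$ be a smooth curve in $\Bis(\cG)$ with values in $H$. The Lie group $H$ is connected and modelled on a separable Fr\'echet space, so it is second countable. The graph of $g$ in $\RR\times H$ therefore has at most countably many isolated points.

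If $(t,g(t))$ is not isolated, there are $t_i\to t$ with $t_i\ne t$, and $x_i\to0$ in $\fk$, such that $g(t_i)g(t)^{-1}=\Phi(x_i)$. Then $\psi(\Phi(x_i))/(t_i-t)\to\delta g(t)$. For each $k$, \eqref{eq:close} shows first that $\nm{Dx_i}_k=O(|t_i-t|)$, and then that $Dx_i/(t_i-t)\to\delta g(t)$ in the norm $\nm\cdot_k$. So $\delta g(t)\in D\fk$.

Such $t$ are dense, so $\delta g$ is a smooth curve in the closed subspace $D\fk$. By the open mapping theorem, $D\fk\cong\fk/\fz$. Hence $g=\Evol(\delta g)\,g(0)$ is smooth in $H$.
\end{proof}

\section{Coisotropic bisections}

Let $(\cG,\Pi)\toto M$ be a Poisson groupoid over a compact manifold, and put $\fh=\Gamma(\cA,d_*)$. We use two known facts.

First, $\Bis(\cG,\Pi)$ is a subgroup of $\Bis(\cG)$, and a smooth curve $g$ with $g(0)=e$ lies in it if and only if $\delta g$ has values in $\fh$ \cite[\S2.1]{Sm1}. Applying this to the curves $g\exp(tx)g^{-1}$ shows that $\fh$ is flow-invariant.

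Second, $\{f,f'\}=\rho(d_*f)f'$ is a Poisson bracket on $M$, and $d_*$ is a derivation of the Schouten bracket of $\cA$ \cite{MX}. In particular,
\begin{equation}\label{eq:ideal}
[x,d_*f]=d_*(\rho(x)f)\qquad(x\in\fh,\ f\in C^\infty(M)).
\end{equation}

\subsection{The Lie group of exact bisections}

\begin{theorem}\label{thm:exact}
The groups $\Bis_\ex(\cG,\Pi)$ and $\Bis_\loc(\cG,\Pi)$ are regular Lie groups. Their Lie algebras are the Fr\'echet quotients of $\Omega^1_\ex(M)$ and $\Omega^1_\cl(M)$ by the kernel of $D$. Their smooth curves starting at $e$ are the curves $\Evol(D\alpha)$, with $\alpha$ a smooth family of exact, respectively closed, one-forms. If $d_*C^\infty(M)$ is closed in $\Gamma(\cA)$, both groups are initial in $\Bis(\cG)$.
\end{theorem}
\begin{proof}
Let $\cB=T^*M$ be the cotangent algebroid of the bracket above, and let $\fk$ be $\Omega^1_\ex(M)$ or $\Omega^1_\cl(M)$. It is tame by Example \ref{ex:hodge}. For a closed one-form $\alpha$ and any one-form $\gamma$,
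\[
[\alpha,\gamma]=\mathcal L_{\rho(D\alpha)}\gamma .
\]
Since $D$ is a bundle map, this gives \eqref{eq:hyp}. It also shows that $\Ad^w_{t,s}$ is the pullback by a diffeomorphism, so $\fk$ is flow-invariant. By \eqref{eq:ideal}, $D$ preserves brackets of exact forms, and by locality it preserves brackets of closed forms. So Theorem \ref{thm:int} applies.

Finally, $d_*C^\infty(M)$ has finite codimension in $D\Omega^1_\cl(M)$. So if the former is closed, the latter is closed too.
\end{proof}

\subsection{The Lie group of coisotropic bisections}

\begin{theorem}\label{thm:full}
Suppose that $H^1(\cA^*)$ is finite-dimensional, or that $\Gamma(\cA,d_*)$ is tame. Then $\Bis(\cG,\Pi)$ is a regular initial Lie subgroup of $\Bis(\cG)$ with Lie algebra $\Gamma(\cA,d_*)$.
\end{theorem}
\begin{proof}
Let $H=\evol(C^\infty(I,\fh))$. It suffices to prove the conclusion of Lemma \ref{lem:criterion} for the inclusion $\fh\subset\Gamma(\cA)$. Indeed, we then transport the manifold structure of $H$ to its right cosets in $\Bis(\cG,\Pi)$. A curve $g$ of coisotropic bisections that is smooth in $\Bis(\cG)$ equals $\Evol(\delta g)\,g(0)$ with $\delta g$ in $\fh$, so it is smooth in a coset. The inclusion is therefore initial. In particular, the group operations preserve smooth curves, so they are smooth.

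If $\fh$ is tame, apply Theorem \ref{thm:int} with $\cB=\cA$ and $\fk=\fh$. Here \eqref{eq:hyp} follows from \eqref{eq:bracket}.

Now suppose that $\fn=d_*C^\infty(M)$ has finite codimension in $\fh$. As the range of a continuous operator between Fr\'echet spaces, it is then closed. By Theorem \ref{thm:exact}, $N=\Bis_\ex(\cG,\Pi)$ is a regular Lie group with Lie algebra $\fn$. Let $\Phi$ be the map of Section 2 for this group, and $\bar\Phi$ the induced parametrization by a neighbourhood of $0$ in $\fn$. By \eqref{eq:ideal}, $\Ad_{\exp y}d_*f=d_*f'$ for $y\in\fh$, where $f'$ is obtained from $f$ by the flow of $\rho(y)$. So $\Ad_{\exp y}$ preserves $\fn$.

Write $\fh=\fc\oplus\fn$, with projection $\pr:\fh\to\fc$. Near $0$, define
\[
\Psi(y+\nu)=\exp(y)\bar\Phi(\nu)\qquad(y\in\fc,\ \nu\in\fn).
\]
Then $\Psi(\xi)$ is the evolution of the logarithmic derivative of $t\mapsto\Psi(t\xi)$. This is a path in $\fh$ that depends smoothly on $\xi$. We check the conditions of Lemma \ref{lem:criterion} for $\Psi$. Condition (a) is clear.

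For (b), let $w\in C^\infty(I,\fh)$ be near $0$. For curves $y$ in $\fc$ and $h$ in $N$,
\[
\delta(\exp(y)h)=E(y)\dot y+\Ad_{\exp y}\delta h .
\]
The map $\pr E(y):\fc\to\fc$ is invertible for small $y$. So the finite-dimensional equation $\pr E(y)\dot y=\pr w$, $y(0)=0$, has a solution on $I$ that depends smoothly on $w$. The path $\Ad_{\exp(-y)}(w-E(y)\dot y)$ lies in $\fn$; let $h$ be its evolution in $N$. Then $\evol w=\exp(y(1))h(1)$, and $(y(1),h(1))\in\fc\times N$ depends smoothly on $w$. This proves (b).

For (c), suppose first that $\exp(y)h=e$, with $(y,h)$ near $(0,e)$ in $\fc\times N$. Then $\exp(-y)=\Phi(x)$ for some $x$ near $0$ in $\Omega^1_\ex(M)$. Choose $k$ such that $\pr$ is bounded for $\nm\cdot_k$. By \eqref{eq:close} and Lemma \ref{lem:quad},
\[
\nm y_k+\nm{Dx}_k\le C\nm{y+Dx}_k\le C\big(\nm y_{k+1}\nm y_k+\nm x_{k+r}\nm{Dx}_k\big).
\]
Near $(0,e)$ this forces $y=0$.

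In general, suppose that $\exp(y)h=\exp(y')h'$, with both pairs near $(0,e)$. Apply (b) to the logarithmic derivative of $t\mapsto\exp(-y')\exp(y'+t(y-y'))$. This gives
\[
\exp(-y')\exp(y)=\exp(y'')h'',
\]
with $(y'',h'')$ smooth in $(y,y')$. By construction, $y''(y,0)=y$ and $y''(y',y')=0$. Since $\exp(y'')h''hh'^{-1}=e$, the first case shows that $y''=0$. The inverse function theorem in $\fc$ now gives $y=y'$, and so $h=h'$.
\end{proof}

\subsection{The transitive case}
When $\fh$ is transitive, smoothing operators can be obtained by averaging over flows, as in G\aa rding's construction of smooth vectors.

\begin{proposition}\label{prop:transitive}
If the vector fields in $\rho(\fh)$ span $TM$, then $\fh$ is tame.
\end{proposition}
\begin{proof}
Choose $y_1,\dots,y_m\in\fh$ whose anchors span $TM$, and put $g_t=\exp(t_1y_1)\cdots\exp(t_my_m)$ for $t\in\RR^m$. In local trivializations,
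\[
(\Ad_{g_t}x)(q)=\alpha(t,q)\,x(\varphi(t,q)),
\]
where $\alpha$ and $\varphi$ are smooth and $\varphi(\cdot,q)$ is a submersion for $|t|<\varepsilon$. Let $\zeta$ be a cutoff function supported in $|t|<\varepsilon$ and equal to $1$ near $0$. Let $\chi$ be a real Schwartz function whose Fourier transform is $1$ near $0$. Define $J_n:\fh\to\fh$ by
\[
J_nx=\int\zeta(t)\,\theta_n^m\chi(\theta_nt)\Ad_{g_t}x\,dt .
\]
Up to errors smaller than any power of $\theta_n^{-1}$, the kernel has integral $1$ and its higher moments vanish. Taylor's formula in $t$ therefore gives $\nm{x-J_nx}_k\le C\theta_n^{k-j}\nm x_j$ for $j\ge k$.

Since $\varphi(\cdot,q)$ is a submersion, each $q$-derivative of $x\circ\varphi$ is a combination of $t$-derivatives with smooth coefficients. Integrating by parts $k-j$ times gives $\nm{J_nx}_k\le C\theta_n^{k-j}\nm x_j$ for $k\ge j$. So $\Delta_0=J_0$ and $\Delta_n=J_n-J_{n-1}$ satisfy Definition \ref{def:tame}.
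\end{proof}

\section{Lie groups of Poisson diffeomorphisms}\label{sec:appl}

\subsection{The pair groupoid}
For the pair groupoid of $(M,\pi)$ we have $\cA=TM$, $d_*f=\pm X_f$ and $\fh=\mathfrak X(M,\pi)$. Section 3 specializes as follows.

\begin{theorem}\label{thm:pair}
Let $(M,\pi)$ be a compact Poisson manifold.
\begin{itemize}
\item[(i)] $\Ham(M,\pi)$ and $\Ham_\loc(M,\pi)$ are regular Lie groups. The Lie algebra of the former is $C^\infty(M)/\Cas(M,\pi)$.
\item[(ii)] If the Hamiltonian vector fields form a closed subspace of $\mathfrak X(M)$, both groups are initial in $\Diff(M)$. Every smooth isotopy with values in $\Ham(M,\pi)$, respectively $\Ham_\loc(M,\pi)$, is then generated by a smooth family of functions, respectively closed one-forms.
\item[(iii)] If $H^1_\pi(M)$ is finite-dimensional, or if $\mathfrak X(M,\pi)$ is tame, then $\Diff(M,\pi)$ is a regular initial Lie subgroup of $\Diff(M)$ with Lie algebra $\mathfrak X(M,\pi)$. The second condition holds when the Poisson vector fields span $TM$.
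\end{itemize}
\end{theorem}

We now list classes of compact Poisson manifolds to which (iii) applies.

\subsection{Finite-dimensional first cohomology}

\begin{example}[Lie--Poisson spheres]
A Lie algebroid has vanishing first cohomology if it is integrated by a proper Hausdorff groupoid with simply connected source fibres \cite{Cr}. So Theorem \ref{thm:full} applies whenever $\cA^*$ has such an integration.

Let $\fg$ be compact semisimple, with simply connected group $G$, and let $(S,\pi_S)\subset\fg^*$ be the unit sphere of an invariant inner product. The groupoid $G\ltimes(\fg^*\setminus0)$ shows that $H^1_\pi(\fg^*\setminus0)=0$. In polar coordinates, the Poisson structure on $\fg^*\setminus0$ is $R^{-1}\pi_S$, where $R$ is the radius. So a Poisson vector field on $S$ extends to one on $\fg^*\setminus0$, and hence it is Hamiltonian. Thus $\Diff(S,\pi_S)$ is a regular initial Lie subgroup of $\Diff(S)$. If $\fg$ has rank at least two, then $\pi_S$ does not have constant rank and is nowhere non-degenerate.
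\end{example}

The next result includes normal-crossing log-symplectic structures. It also allows local models such as $xy(x-y)\partial_x\wedge\partial_y$ and $y(y-x^2)\partial_x\wedge\partial_y$.

\begin{proposition}
Let $\dim M=2n$. Suppose that, locally, $\wedge^n\pi$ is a nowhere vanishing section times a product $p_1\cdots p_m$, where $dp_i\ne0$ along $Z_i=\{p_i=0\}$ and $Z_i\cap Z_j$ is nowhere dense in $Z_i$ for $j\ne i$. Suppose also that the set $Z'$ where $\wedge^n\pi$ vanishes transversally has finitely many components. Then $H^1_\pi(M)$ is finite-dimensional.
\end{proposition}
\begin{proof}
For a Poisson vector field $X$, the form $\eta=(\pi^\sharp)^{-1}X$ is closed on the symplectic locus. Near $Z'$ the structure $\pi$ is log-symplectic and $X$ is tangent to $Z'$. So $\eta$ is a closed logarithmic form there, and its residue is constant on each component of $Z'$. The vanishing of all residues defines a subspace of finite codimension.

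For $X$ in this subspace, $\eta$ is smooth near $Z'$. The form $p_1\cdots p_m\eta$ is smooth, because the inverse of a skew matrix times its Pfaffian is polynomial in the entries. It vanishes on $Z'\cap Z_1$, which is dense in $Z_1$. So $p_2\cdots p_m\eta$ is smooth, by Hadamard's lemma. Repeating the argument shows that $\eta$ is smooth. Hence $X\in\pi^\sharp\Omega^1_\cl(M)$, and the Hamiltonian vector fields have finite codimension in this space.
\end{proof}

\begin{example}[Elliptic symplectic manifolds]
Here the Poisson vector fields correspond to the closed elliptic one-forms \cite[\S1.4]{Sm1}. So $H^1_\pi(M)$ is the first cohomology of the elliptic tangent bundle, which is finite-dimensional by the computation in \cite{CG}.
\end{example}

\subsection{Tame algebras of Poisson vector fields}

\begin{example}[Cosymplectic manifolds and symplectic fibre bundles]
On a $k$-cosymplectic manifold, the Reeb and Hamiltonian vector fields span $TM$. On a locally trivial bundle of symplectic manifolds, consider a trivialization $V\times F$. Compactly supported vector fields on $V$ give Poisson vector fields, and together with the Hamiltonian ones they span $TM$. In both cases Proposition \ref{prop:transitive} applies.
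\end{example}

\begin{example}[Scattering-symplectic manifolds]
Let $Z$ be the degeneracy hypersurface, with collar coordinate $x$. Poisson vector fields are tangent to $Z$. The scattering-symplectic form identifies them with the closed one-forms on $M\setminus Z$ that have the form
\[
\eta=x^{-3}f\,dx+x^{-2}\gamma
\]
in the collar. Here $f=f_0+f_1x+f_2x^2+O(x^3)$ is smooth, and $\gamma$ is a smooth family of one-forms on $Z$. Closedness gives $\partial_x(x^{-2}\gamma)=x^{-3}d_Zf$, so $f_2$ is locally constant. Let $\chi$ be an even cutoff function equal to $1$ near $0$, and put
\[
\eta'=\eta+d\Big(\chi(x)\Big(\frac{f_0}{2x^2}+\frac{f_1}x-f_2\log|x|\Big)\Big).
\]
The $dx$-component of $\eta'$ is smooth, and closedness then rules out poles in the other components. So $\eta\mapsto(f_0,f_1,f_2,\eta')$ is an isomorphism
\[
\mathfrak X(M,\pi)\cong C^\infty(Z)\oplus C^\infty(Z)\oplus H^0(Z)\oplus\Omega^1_\cl(M).
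\]
It loses a bounded number of derivatives in either direction, so $\mathfrak X(M,\pi)$ is tame. If $Z$ is one-sided, then $x$ is defined up to sign and $f_1$ is a section of a line bundle; nothing else changes.
\end{example}

\subsection{Inner automorphisms of Lie algebroids}

\begin{corollary}
Let $\cB\Rightarrow M$ be a Lie algebroid over a compact manifold. Then $\InnAut(\cB)$ is a regular Lie group, whose Lie algebra is $\Gamma(\cB)$ modulo its centre. If the anchor $\Gamma(\cB)\to\mathfrak X(M)$ is injective with closed image, then $\InnAut(\cB)$ is an initial Lie subgroup of $\Diff(M)$.
\end{corollary}
\begin{proof}
Take $\fk=\Gamma(\cB)$, and let $\cG$ be the groupoid of linear isomorphisms between fibres of $\cB$. Its bisections are the vector bundle automorphisms of $\cB$, and $\Gamma(\cA)$ consists of the derivations of this vector bundle. The map $D=\ad$ satisfies \eqref{eq:hyp}, and $H=\InnAut(\cB)$. So Theorem \ref{thm:int} gives the first statement.

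For the second, let $\cG=M\times M$ and let $D$ be the anchor, with the sign that makes it a homomorphism. The open mapping theorem gives $\nm x_1\le C\nm{Dx}_a$ for some $a$. So \eqref{eq:hyp} follows from \eqref{eq:bracket}, and Theorem \ref{thm:int} applies again.
\end{proof}

In the terminology of \cite[\S3.1]{Sm1}, the second statement implies that such a Lie algebroid is isotopically closed. For a compact base, this confirms the expectation stated there for Lie algebroids whose anchor is an embedding on sections.

\end{document}
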